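\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Rigidity of webs of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

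\begin{abstract}
We call a web of algebraic curves rigid if each of its local holomorphic equivalences with another such web extends to a generically finite algebraic correspondence. Hwang proved that pairwise non-integrable, bracket-generating webs are rigid. We remove both assumptions and give a necessary and sufficient condition for rigidity, on varieties of any dimension. A bracket-generating web is rigid exactly when it has no local direct factor consisting of parallel lines with directions defined over $\Q$ or an imaginary quadratic field. Any other web is rigid exactly when it has no nonzero infinitesimal automorphism. In the bracket-generating case we also classify the transcendental equivalences. For webs of subvarieties of arbitrary dimensions, we bound the transcendence degree of an equivalence by the dimension of an explicit ideal of infinitesimal automorphisms.
\end{abstract}

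\maketitle

\section{Introduction}

A {\em web of curves} on a projective variety $X$ is a finite union of irreducible families of algebraic curves, each of which covers $X$ and has finitely many members through a general point. Near such a point, the members are the leaves of finitely many foliations $W_1,\ldots,W_d$, which form the {\em web-structure}. An {\em equivalence} between webs $\sW$ on $X$ and $\sW'$ on $X'$ is a biholomorphic map $\varphi:U\to U'$ of connected Euclidean open subsets which carries one web-structure onto the other. It is {\em algebraic} if its graph lies in a subvariety of $X\times X'$ generically finite over both factors, and {\em transcendental} otherwise. Let us call $\sW$ {\em rigid} if all its equivalences, with arbitrary $(X',\sW')$, are algebraic. Our aim is to determine {\em which webs are rigid, and what the transcendental equivalences are}.

The starting point is the following result of Hwang, Theorem 1.3 of \cite{Hw}. It is the first step in his extension of the Cartan--Fubini type theorem of \cite{HM} to webs of lines.

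\begin{theorem}[Hwang]\label{t.Hwang}
A web of curves is rigid if it is
\begin{itemize}
\item[(P)] pairwise non-integrable: for each $i$, some $W_i+W_j$ is not integrable; and
\item[(B)] bracket-generating: the vector fields tangent to $W_1,\ldots,W_d$ and their iterated brackets span the tangent space at a general point.
\end{itemize}
\end{theorem}

Examples in \cite{Hw} show that neither assumption can simply be deleted. But neither is necessary for rigidity, and (P) excludes, for instance, every web on a surface.

To state the exact condition, we need two terms. The {\em product} of web-structures $\{W_i\}$ on $U_1$ and $\{V_j\}$ on $U_2$ consists of the foliations $W_i\oplus0$ and $0\oplus V_j$ on $U_1\times U_2$. We say that $\sW$ has an {\em arithmetic factor} if its web-structure on some open set is biholomorphic to such a product, where $U_2$ is open in $\C^m$, $m\geq1$, and the $V_j$ are foliations by parallel lines whose directions span $\C^m$ and are represented by vectors in $k^m$, for one field $k$ which is $\Q$ or imaginary quadratic. The factor $U_1$ may be a point. Our main result is the following.

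\begin{theorem}\label{t.main}
Let $\sW$ be a web of curves on a projective variety.
\begin{itemize}
\item[(1)] If $\sW$ is bracket-generating, then it is rigid if and only if it has no arithmetic factor.
\item[(2)] If $\sW$ is not bracket-generating, then it is rigid if and only if no nonzero germ of a holomorphic vector field at a general point preserves its web-structure.
\end{itemize}
\end{theorem}

A foliation belonging to an arithmetic factor forms an integrable pair with every other foliation of the web. So Theorem \ref{t.main} contains Theorem \ref{t.Hwang}. In the next two examples, all pairs are integrable.

\begin{example}\label{e.flat}
For $n\geq2$, take the lines in $\C^n$ parallel to the coordinate axes, to $(1,\ldots,1)$, or to $(1,\lambda_2,\ldots,\lambda_n)$. This web is not a nontrivial product, and the $\lambda_j$ are projective invariants of its tangent directions. It is therefore rigid if and only if $\Q(\lambda_2,\ldots,\lambda_n)$ lies in no imaginary quadratic field. When $n=2$, it is rigid for $\lambda_2=\sqrt2$, but not for $\lambda_2=2$ or $\sqrt{-2}$.
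\end{example}

\begin{example}\label{e.neither}
On each plane $z={\rm const}$ of $\C^3$, take the level curves of
$$x,\quad y,\quad y-x,\quad 2y-x^2,\quad y^2-2x,\quad y-zx.$$
Their slopes are $\infty,0,1,x,1/y,z$. A vector field preserving the web annihilates the cross-ratios of the slopes, hence is zero. This web is rigid, although it violates both (P) and (B).
\end{example}

Part (1) of Theorem \ref{t.main} comes from a description of all equivalences. Algebraic web-structures (Definition \ref{d.foliation}) are the local models of webs on projective varieties.

\begin{theorem}\label{t.structure}
Let $\varphi:U\to U'$ be an equivalence between bracket-generating webs of curves. After shrinking $U$ and making algebraic changes of coordinates, the two web-structures become products $U_0\times\cdots\times U_s$ and $U'_0\times\cdots\times U'_s$ of algebraic web-structures, and $\varphi=\varphi_0\times\cdots\times\varphi_s$. Here $s\geq0$, the factor $U_0$ may be a point, $\varphi_0$ is algebraic, and for each $a\geq1$ one of the following holds.
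\begin{itemize}
\item[(i)] $\dim U_a=1$ and $\varphi_a$ is transcendental.
\item[(ii)] $U_a\subset G^m$ and $U'_a\subset(G')^m$ are neighborhoods of the identity, where $m\geq2$ and $G,G'$ are connected $1$-dimensional algebraic groups. The foliations on both are given by cosets of algebraic subgroups, and $\varphi_a=e\times\cdots\times e$ for a transcendental local isomorphism $e$ from the Lie group $G$ to $G'$.
\end{itemize}
\end{theorem}

The proof has two steps.

\smallskip
\textsf{Step 1}. The foliations along which $\varphi$ is algebraic generate a direct factor.

\textsf{Step 2}. The other foliations give algebraic addition theorems.

\smallskip
Part (2) of Theorem \ref{t.main} follows from a result on {\em webs of subvarieties}. These are defined like webs of curves, except that the members may have any positive dimensions, possibly different for different families. Let $\fg$ be the Lie algebra of formal vector fields $v$ at a general point satisfying $[v,W_i]\subset W_i$ for all $i$. Let $\fk_i\subset\fg$ be the ideal of those tangent to $W_i$. Call $I\subset\{1,\ldots,d\}$ {\em generating} if $\{W_i,\ i\in I\}$ satisfies (B), and put
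$$\fk_I:=\sum_{i\in I}\fk_i,\qquad \fr:=\bigcap_{I\ {\rm generating}}\fk_I,$$
with $\fr=\fg$ if no subset is generating. For an equivalence $\varphi$, let $\td(\varphi)$ be the transcendence degree over $\C(X)$ of the field generated by the components of $\varphi$ and all their derivatives. It vanishes exactly when $\varphi$ is algebraic, and the Zariski closure of the graph has dimension at most $\dim X+\td(\varphi)$.

\begin{theorem}\label{t.general}
Let $\sW$ be a web of subvarieties on a projective variety.
\begin{itemize}
\item[(1)] Every equivalence $\varphi$ of $\sW$ with another web satisfies $\td(\varphi)\leq\dim\fr$.
\item[(2)] If $\dim\fr<\infty$, then $\dim\fg<\infty$ and $\fr$ is a nilpotent ideal of $\fg$.
\item[(3)] If $\dim\fr=\infty$, then $\sW$ has a transcendental equivalence with itself.
\end{itemize}
\end{theorem}

The bound is attained. For the first $n+1$ families of Example \ref{e.flat}, the ideal $\fr$ consists of the constant vector fields, and the exponential map $\C^n\to(\C^*)^n$ has $\td=n$. Two cases in which $\fr=0$ are worth recording.

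\begin{corollary}\label{c.general}
A web of subvarieties is rigid if $\{i:\fk_i=0\}$ is generating, or if $\fg$ is finite-dimensional and semisimple.
\end{corollary}

For curves, a nonzero element of $\fk_i$ makes every $W_i+W_j$ integrable. Thus the first case extends Theorem \ref{t.Hwang} to members of any dimension. When the members have higher dimension and $0<\dim\fr<\infty$, we do not decide rigidity. The following example shows that direct factors no longer account for all transcendental equivalences.

\begin{example}\label{e.group}
Let $H$ be the group of upper triangular $3\times3$ matrices $g$ with diagonal $(1,a(g),1)$, $a(g)\neq0$. The fibers of $g_1$, $g_2$ and $g_1g_2$ form a bracket-generating web on $H\times H$. Since the matrix unit $E_{13}$ commutes with $H$, the map $e(g)=g\,(1+\log a(g)\,E_{13})$ is a local automorphism, and $e\times e$ is a transcendental equivalence. The three foliations determine the local group law. So a nontrivial local product decomposition of $H\times H$ splitting each of them would split the Lie algebra of $H$. This is impossible, because each of its nonzero ideals contains $E_{13}$.
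\end{example}

Several of our tools are borrowed. Lemma \ref{l.nonintegrable} is a first-order version of the jet argument of \cite{Hw} and \cite{HM}. In place of the towers of \cite{Hw}, we use the separate algebraicity principle of Bochner--Martin \cite{BM}, Sharipov--Sukhov \cite{SS} and Merker \cite{Me}. In CR geometry, the first case of Corollary \ref{c.general} has a counterpart in the theorems of Webster \cite{We} and Baouendi--Ebenfelt--Rothschild \cite{BER}. Bounds on transcendence degrees of CR maps, and nonalgebraic maps arising from infinitesimal automorphisms of nonminimal CR manifolds, appear in \cite{Me}. The use of Taylor expansions at the generic point in Section \ref{s.proof2} follows Umemura \cite{Um}. A different transcendence question, about abelian relations of webs of codimension 1, is treated in \cite{FP}.

\medskip
Section \ref{s.foliation} collects facts on algebraic foliations. \textsf{Step 1} occupies Section \ref{s.tame}, and \textsf{Step 2} occupies Section \ref{s.proof1}. We study $\fg$ and $\fr$ in Section \ref{s.aut}, and prove Theorems \ref{t.general} and \ref{t.main} in Section \ref{s.proof2}.

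\medskip
{\bf Convention}
\begin{itemize}
\item[1.] The ground field is $\C$. The letters $U,U'$ denote connected Euclidean open subsets in the smooth loci of varieties of dimension $n$. {\em Shrinking} means passing to a nonempty connected open subset, which need not contain a given point. We shrink without comment to make distributions have constant rank.
\item[2.] A meromorphic function on $U\subset X$ is {\em algebraic} if it is algebraic over $\C(X)$. Algebraic maps, coordinates, submanifolds, vector fields and forms are defined in terms of such functions. Algebraicity is preserved by composition, differentiation and the implicit function theorem, and can be tested after shrinking.
\end{itemize}

\section{Algebraic foliations}\label{s.foliation}

\begin{definition}\label{d.foliation}
A foliation on $U$ is {\em algebraic} if locally there are algebraic coordinates $(y,z)$, with $y$ and $z$ tuples, in which its leaves are $y={\rm const}$. Such coordinates are {\em adapted} to it. An {\em algebraic web-structure} is a finite set of algebraic foliations of positive rank.
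\end{definition}

After shrinking, the intersection of two algebraic foliations is algebraic, because it is defined by their first integrals taken together.

\begin{lemma}\label{l.global}
The web-structure of a web at a general point is algebraic. Conversely, after shrinking, an algebraic web-structure is algebraically equivalent to the web-structure of a web on a projective variety, on which each foliation has adapted coordinates consisting of rational functions.
\end{lemma}

\begin{proof}
Each $W_i$ is defined by composing a local inverse of the evaluation map of a universal family with the projection to the parameter space. This is an algebraic map.

Conversely, adjoin to $\C(X)$ adapted coordinates $(y_i,z_i)$ for each $W_i$, and let $\widetilde X$ be a projective model of the resulting finite extension. After shrinking, we get an algebraic open embedding $U\to\widetilde X$. The components of the general fibers of the rational maps $y_i$ form the required web on $\widetilde X$.
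\end{proof}

Thus $\sW$ is rigid if and only if every local biholomorphism sending all the $W_i$ to algebraic foliations is algebraic. In particular, our results also apply to maps which only send $\sW$ {\em into} $\sW'$.

\begin{lemma}\label{l.Baire}
For a holomorphic function $f(y,z)$ on a polydisc centered at $0$, the following are equivalent.
\begin{itemize}
\item[(1)] $f(y,\cdot)$ is algebraic for every $y$.
\item[(2)] $f(y,\cdot)$ is algebraic for all $y$ in a nonempty open set.
\item[(3)] $P(y;z,f)=0$ for a nonzero polynomial $P(y;z,T)$ in $(z,T)$ with coefficients holomorphic in $y$.
\end{itemize}
In this case, the coefficients of $P$ can be chosen in the $\C$-algebra $R$ generated by the functions $\partial_z^\beta f(y,0)$.
\end{lemma}

\begin{proof}
Each of (1) and (3) implies (2). Assume (2). Let $A_N(y)$ be the matrix, with infinitely many rows, whose columns list the Taylor coefficients at $z=0$ of the functions $z^\alpha f^j$, $|\alpha|+j\leq N$. Then $f(y,\cdot)$ is algebraic exactly when the columns of some $A_N(y)$ are dependent. By Baire's theorem, there is $N$ such that all maximal minors of $A_N$ vanish on a nonempty open set, hence identically. This gives (1). As the entries of $A_N$ lie in the integral domain $R$, its columns are dependent over $R$. This gives (3) and the last assertion.
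\end{proof}

\begin{definition}\label{d.along}
A meromorphic function is {\em algebraic along} an algebraic foliation $F$ if, in adapted coordinates, it is algebraic over the field generated by $z$ and the meromorphic functions of $y$. A map is algebraic along $F$ if its components in algebraic coordinates are.
\end{definition}

By Lemma \ref{l.Baire}, a holomorphic function is algebraic along $F$ exactly when it is algebraic on every leaf, and this can be tested after shrinking. The functions algebraic along $F$ form a field which contains the algebraic functions and is algebraically closed in the field of meromorphic functions. It is stable under $\partial_y$ and $\partial_z$, hence under {\em every} algebraic vector field.

The foliation {\em generated} by $F_1,\ldots,F_k$ is the one spanned by their sections and the iterated brackets of these. The next proposition is known; see \cite{Me}, and \cite{SS} for the case when no brackets are needed. We include a short proof.

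\begin{proposition}\label{p.separate}
After shrinking, the foliation $F$ generated by algebraic foliations $F_1,\ldots,F_k$ is algebraic. A function algebraic along every $F_i$ is algebraic along $F$.
\end{proposition}

\begin{proof}
We may assume that the given function is holomorphic and that each $F_i$ has adapted coordinates on $U$. Let $\sV$ be the finite set of the corresponding coordinate vector fields tangent to the $F_i$. For $v\in\sV$, the flow $(t,x)\mapsto e^{tv}x$ is a translation in algebraic coordinates. So for $v_1,\ldots,v_m\in\sV$, the map
$$\Phi_m(t_1,\ldots,t_m;x):=e^{t_mv_m}\cdots e^{t_1v_1}x$$
is algebraic. We consider it for small $t$ and for $x$ near a fixed point $x_0$.

Let $r$ be the rank of $F$. The members of $\sV$ cannot all be tangent to a submanifold of dimension $m<r$, since then their brackets would be tangent too. Hence we can choose $v_1,\ldots,v_r$ successively such that $\Phi_m(\cdot\,;x_0)$ has generic rank $m$ for each $m\leq r$. Let $t^0$ be a point where $\Phi_r(\cdot\,;x_0)$ has rank $r$, and let $T$ be an algebraic submanifold through $x_0$ complementary to $F$. The flows preserve $F$. Therefore $(t,x)\mapsto\Phi_r(t;x)$, $x\in T$, is an algebraic biholomorphism near $(t^0,x_0)$ which sends the sets $x={\rm const}$ to leaves. Thus $F$ is algebraic there.

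Let $\sA$ be the ring of holomorphic functions on $U$ algebraic along every $F_i$. It is stable under $\sV$. We claim that $g\circ\Phi_m(\cdot\,;x)$ is algebraic for all $g\in\sA$ and all $x$. This is trivial for $m=0$. For $m\geq1$, the function is algebraic in $t_m$ for each fixed $t'=(t_1,\ldots,t_{m-1})$. Its derivatives with respect to $t_m$ at $t_m=0$ are $(v_m^jg)(\Phi_{m-1}(t';x))$, and these are algebraic in $t'$ by induction. So the polynomial of Lemma \ref{l.Baire} can be chosen with algebraic coefficients, which proves the claim. The case $m=r$ finishes the proof.
\end{proof}

\section{Tame foliations}\label{s.tame}

In this section and the next, $\varphi:U\to U'$ is an equivalence between bracket-generating algebraic web-structures $\{W_i\}$ and $\{W'_i\}$ of rank 1, with $\varphi_*W_i=W'_i$. We will use the following obvious fact on functions of one variable.
\begin{itemize}
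\item[$(*)$] If $\beta\circ f=\alpha$, where $\alpha$ and $\beta$ are algebraic and $\alpha$ is nonconstant, then $f$ is algebraic.
\end{itemize}

\begin{definition}\label{d.tame}
A foliation $F$ on $U$ is {\em bialgebraic} if $F$ and $\varphi_*F$ are algebraic. It is {\em tame} if, in addition, $\varphi$ is algebraic along $F$.
\end{definition}

By Proposition \ref{p.separate}, a foliation generated by bialgebraic (resp. tame) foliations is bialgebraic (resp. tame).

\begin{lemma}\label{l.nonintegrable}
If $W_i+W_j$ is not integrable, then $W_i$ is tame.
\end{lemma}

\begin{proof}
In coordinates $(y,z)$ and $(y',z')$ adapted to $W_i$ and $W'_i$, we have $\varphi(y,z)=(\psi(y),f(y,z))$. Let $\tau(y,z)\in\BP^{n-2}$ be the direction of ${\rm d}y(W_j)$, and define $\tau'$ from $W'_j$ in the same way. Both maps are algebraic, and
$$\tau'(\psi(y),f(y,z))={\rm d}\psi_y(\tau(y,z)).$$
The non-integrability of $W_i+W_j$ means that $\tau$ depends on $z$. For a fixed general $y$, the map ${\rm d}\psi_y$ is a projective transformation, so the right hand side is a nonconstant algebraic map of $z$. By $(*)$, the function $f(y,\cdot)$ is algebraic. Now apply Lemma \ref{l.Baire}.
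\end{proof}

Let $A$ be the set of indices $i$ with $W_i$ tame, and let $B$ be its complement. Let $F$ be the tame foliation generated by the $W_j$, $j\in A$, with $F=0$ if $A$ is empty. For $J\subset B$, put $W_J:=\sum_{i\in J}W_i$.

\begin{lemma}\label{l.sum}
For every $J\subset B$, the distributions $W_J$ and $F+W_J$ are bialgebraic foliations. Moreover, $F+W_B=T(U)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.nonintegrable}, $W_i+W_j$ is integrable whenever $i\in B$. Hence $W_J$ is integrable. Let $w$ be a vector field spanning $W_i$, $i\in B$. The sections $v$ of $F$ with $[w,v]\in F+W_i$ form a module over the holomorphic functions, which contains the sections of $W_j$ for $j\in A$. Each such $v$ satisfies $[F+W_i,v]\subset F+W_i$, so this module is closed under brackets by the Jacobi identity. It therefore contains all sections of $F$, and $F+W_J$ is integrable.

Both foliations are generated by some of the $W_j$, so they are bialgebraic. The last assertion follows from (B).
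\end{proof}

\begin{lemma}\label{l.direct}
$F\cap W_B=0$.
\end{lemma}

\begin{proof}
Choose $J\subset B$ with $W_B=\bigoplus_{i\in J}W_i$. Suppose that the algebraic foliation $L:=F\cap W_B$ is nonzero. Then $L\not\subset W_{J\setminus\{i\}}$ for some $i\in J$. Choose algebraic first integrals $u$ of $W_{J\setminus\{i\}}$ and $u'$ of $\varphi_*W_{J\setminus\{i\}}$, whose differentials do not vanish on $W_i$ and $W'_i$, respectively.

On a leaf $Z$ of $W_B$, the functions $u$ and $u'\circ\varphi$ define the same foliation of codimension 1. So locally $u'\circ\varphi=f_Z\circ u$ on $Z$, for a function $f_Z$ of one variable. For general $Z$, there is an algebraic curve in a leaf of $L$ inside $Z$ on which $u$ is nonconstant. Since $L\subset F$, both $u$ and $u'\circ\varphi$ are algebraic on this curve. Hence $f_Z$ is algebraic.

Now $u$ is an algebraic coordinate on each leaf of $W_i$ in $Z$, and $u'$ is one on its image. In these coordinates, $\varphi$ is given by $f_Z$. Thus $W_i$ is tame, contrary to $i\in B$.
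\end{proof}

\begin{proposition}\label{p.split}
Renumber the foliations so that $1,\ldots,q\in B$ and $W_B=W_1\oplus\cdots\oplus W_q$. After shrinking, there are algebraic coordinates $(y,x_1,\ldots,x_q)$ on $U$, and similar ones on $U'$, with the following properties.
\begin{itemize}
\item[(1)] $F$ is spanned by the fields $\partial_y$, and $W_k$ by $\partial_{x_k}$ for $1\leq k\leq q$.
\item[(2)] $\varphi(y,x)=(\varphi_0(y),f_1(x_1),\ldots,f_q(x_q))$, where $\varphi_0$ is algebraic and each $f_k$ is transcendental.
\item[(3)] The web-structure is the product of $\{W_j,\ j\in A\}$ in the variables $y$ and $\{W_j,\ j\in B\}$ in the variables $x$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $T(U)=F\oplus W_1\oplus\cdots\oplus W_q$ by the last two lemmas. Let $y$ be an algebraic submersion defining $W_B$, and let $x_k$ be one defining $F+\sum_{l\leq q,\,l\neq k}W_l$. Make the same choices on $U'$. This gives (1) and the form of $\varphi$. Since $F$ is tame and $W_k$ is not, (2) follows.

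For $j\in A$, we have $[\partial_{x_k},W_j]\subset(W_j+W_k)\cap F=W_j$. For $j\in B$, we have $[\partial_y,W_j]\subset(F+W_j)\cap W_B=W_j$. This proves (3).
\end{proof}

\section{Proof of Theorem \ref{t.structure}}\label{s.proof1}

Let $f$ be a transcendental biholomorphic function of one variable. Call a 1-form $\omega$ on its domain {\em bialgebraic} if $\omega$ and $f_*\omega$ are algebraic. By $(*)$, the ratio of two nonzero bialgebraic forms is constant.

\begin{lemma}\label{l.form}
Let $f_1,f_2$ be transcendental biholomorphic functions of one variable. Assume that $f_1\times f_2$ sends the foliation ${\rm d}x_2=R\,{\rm d}x_1$ to ${\rm d}x'_2=R'\,{\rm d}x'_1$, where $R,R'$ are nowhere vanishing holomorphic algebraic functions. Then there are nowhere vanishing bialgebraic forms $\omega_1,\omega_2$ for $f_1,f_2$, and the foliation is $\omega_2=c\,\omega_1$ for a constant $c\neq0$.
\end{lemma}

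\begin{proof}
Denoting derivatives by a dot, we have
$$R'(f_1(x_1),f_2(x_2))\,\dot f_1(x_1)=R(x_1,x_2)\,\dot f_2(x_2).$$
So $R(x_1,b)\,{\rm d}x_1$ is bialgebraic for $f_1$ for each fixed $b$. Hence all these forms are constant multiples of one form $\omega_1=\alpha_1(x_1)\,{\rm d}x_1$. Likewise, the forms $R(a,x_2)^{-1}{\rm d}x_2$ are bialgebraic for $f_2$, and are constant multiples of one form $\omega_2=\alpha_2(x_2)\,{\rm d}x_2$. Thus $c:=R\alpha_2/\alpha_1$ depends on neither variable.
\end{proof}

We need the following classical theorem; see Chapter XXI of \cite{Ha}, and \cite{BVO} for the passage from germs to meromorphic functions on $\C$.

\begin{theorem}[Weierstrass]\label{t.Weierstrass}
Let $\xi$ be a nonconstant holomorphic germ at $0\in\C$ such that $\xi(t+s)$ is algebraic over $\C(\xi(t),\xi(s))$. Then $\xi$ is algebraic over $\C(t)$, over $\C(e^{ct})$ for some $c\neq0$, or over $\C(\wp(t))$ for some Weierstrass elliptic function $\wp$.
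\end{theorem}

In other words, $\xi$ is an algebraic function of the projection $\exp_G:\C\to G=\C/\Lambda$, where $\Lambda$ is a discrete subgroup of rank $0$, $1$ or $2$, and $G$ is regarded as the additive group, the multiplicative group or an elliptic curve.

\begin{proof}[Proof of Theorem \ref{t.structure}]
We use the coordinates of Proposition \ref{p.split} and let $U_0$ be the domain of $y$. For $j\in B$, let $w=\sum_ka_k(x)\partial_{x_k}$ be an algebraic vector field spanning $W_j$. Put $S_j:=\{k:a_k\not\equiv0\}$, and shrink so that these $a_k$ vanish nowhere. Form a graph on $\{1,\ldots,q\}$ by joining two vertices when they lie in a common $S_j$.

Let $k\neq l$ be in $S_j$ and let $p\neq k,l$. Since $W_j+W_p$ is integrable, we have $[\partial_{x_p},w]=\lambda w+\mu\,\partial_{x_p}$ for some functions $\lambda,\mu$. This gives $\partial_{x_p}(a_l/a_k)=0$. So $a_l/a_k$ depends only on $x_k$ and $x_l$, and Lemma \ref{l.form} applies to $f_k\times f_l$. Thus each non-isolated vertex $k$ carries a nonzero bialgebraic form ${\rm d}t_k$. As it is unique up to a constant, the same form serves for all $j$ and $l$. Therefore every $W_j$ with $|S_j|\geq2$ has constant direction in the coordinates $t_k$, $k\in S_j$.

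It follows that the web-structure in the variables $x$, together with the map $\varphi$, is a product indexed by the connected components of the graph. The factors are algebraic web-structures, as one sees by restricting to coordinate slices. An isolated vertex gives a factor of type (i).

Let $C$ be a component with $m\geq2$ vertices. Choose the $t_k$ to vanish at a base point, and write $x_k=\xi_k(t_k)$. Fix a spanning tree of $C$ and, for each of its edges $\{k,l\}$, an index $j$ with $k,l\in S_j$. Rescaling the $t_k$ along the tree, we may assume that ${\rm d}t_k={\rm d}t_l$ on this $W_j$. The leaves of $W_j$ then project to the curves $t_l=t_k+s$, which are consequently algebraic in $(x_k,x_l)$. That is,
\begin{equation}\label{e.translate}
\xi_l(t+s)\ \mbox{ is an algebraic function of }\ \xi_k(t)\ \mbox{ for each small } s.
\end{equation}
Taking $s=0$, we see that all the $\xi_k$, $k\in C$, are algebraic functions of one of them, say $\xi$. Then (\ref{e.translate}) says that $\xi(\xi^{-1}(a)+\xi^{-1}(b))$ is algebraic in $a$ for each $b$. By symmetry and Proposition \ref{p.separate}, it is algebraic in $(a,b)$. Theorem \ref{t.Weierstrass} now gives a group $G$ such that
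$$(x_k)_{k\in C}\ \longmapsto\ (\exp_G t_k)_{k\in C}\in G^m$$
is an algebraic change of coordinates.

The same argument applies on $U'$, with the same $t_k$ and with $f_k\circ\xi_k$ in place of $\xi_k$, and gives a group $G'$. On this factor, $\varphi$ becomes $e\times\cdots\times e$ with $e=\exp_{G'}\circ\exp_G^{-1}$, and $e$ is transcendental because $f_k$ is. The leaves of each foliation are cosets of a 1-parameter subgroup. Since they are algebraic, the Zariski closure of this subgroup is an algebraic subgroup of dimension 1. So the factor is of type (ii).
\end{proof}

The fields in Theorem \ref{t.main} come from the next lemma.

\begin{lemma}\label{l.field}
Let $\ell_1,\ldots,\ell_d\subset\C^m$ be lines through $0$. The following are equivalent.
\begin{itemize}
\item[(1)] For some $G=\C/\Lambda$ with $\Lambda\neq0$, each $\ell_j$ is the Lie algebra of an algebraic subgroup of $G^m$.
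\item[(2)] The $\ell_j$ are spanned by vectors in $k^m$, for a field $k$ which is $\Q$ or imaginary quadratic.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (1), and let $k:=\{c\in\C: c\,\Q\Lambda\subset\Q\Lambda\}$. This is a field of degree at most 2 over $\Q$. If the degree is 2, then $\Lambda$ is a lattice and $k\lambda=\Q\Lambda$ for $0\neq\lambda\in\Lambda$, so $k$ is not real. Let $c$ span $\ell_j$ and have one coordinate equal to 1. The corresponding projection of the subgroup $\ell_j/(\ell_j\cap\Lambda^m)$ to $G$ has finite kernel. Hence $\{\lambda\in\Lambda:\lambda c\in\Lambda^m\}$ has finite index in $\Lambda$, and $c\in k^m$.

Assume (2). We may take $k$ imaginary quadratic. Let $\Lambda$ be its ring of integers. Each $\ell_j$ is spanned by a vector of $\Lambda^m$, which defines a homomorphism of abelian varieties $G\to G^m$. Its image is the required subgroup.
\end{proof}

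\section{Infinitesimal automorphisms}\label{s.aut}

From now on, $\sW$ is a web of subvarieties. By Lemma \ref{l.global}, we may assume that each $W_i$ has adapted coordinates $(y_i,z_i)$ in $K:=\C(X)$. Fix a transcendence basis $x_1,\ldots,x_n$ of $K$, with derivations $\partial_1,\ldots,\partial_n$, and let $\sD$ be the noetherian ring of differential operators with coefficients in $K$. A vector field $v=\sum v_a\partial_a$ preserves the web-structure if and only if
\begin{equation}\label{e.system}
\partial_{z_{i,b}}\bigl(v(y_{i,c})\bigr)=0\quad\mbox{ for all } i,b,c.
\end{equation}

\begin{definition}\label{d.module}
Let $M$ be the left $\sD$-module with generators $v_1,\ldots,v_n$ and relations (\ref{e.system}). Let $M_i\subset M$ be the submodule generated by the elements $v(y_{i,c})$. Put
$$N_I:=\bigcap_{i\in I}M_i,\qquad N:=\sum_{I\ {\rm generating}}N_I.$$
\end{definition}

\begin{lemma}\label{l.dual}
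$\dim\fg=\dim_KM$ and $\dim\fr=\dim_KM/N$, where all infinite dimensions are regarded as equal.
\end{lemma}

\begin{proof}
Finitely many exact sequences of finitely generated $\sD$-modules extend over an affine open subset of $X$. By generic freeness, applied to the graded modules of good filtrations, we may assume that all their terms are free over $\sO_X$. They then remain exact on fibers.

The formal solutions of a module at a point are the linear functionals on its fiber. So $\fg$ and $\fk_i$ are dual to the general fibers of $M$ and $M/M_i$. Dualizing the injection $M/N_I\to\bigoplus_{i\in I}M/M_i$ shows that $\fk_I$ is dual to the fiber of $M/N_I$. Hence $\fr$ is dual to the fiber of $M/N$.
\end{proof}

\begin{proposition}\label{p.finite}
If $\dim\fr<\infty$, then $\dim\fg<\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{l.dual}, it suffices to show that $\dim_KN_I<\infty$ for each generating $I$. For a finitely generated $\sD$-module $P$, let $J(P)\subset{\rm gr}\,\sD$ be the radical of the annihilator of ${\rm gr}\,P$, taken with respect to any good filtration. If $P'\subset P$, then $J(P')\supset J(P)$. By the involutivity of characteristic varieties \cite{Ga}, the ideal $J(P)$ is closed under the Poisson bracket.

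The module $M_i$ is generated by elements annihilated by the $\partial_{z_{i,b}}$. So the symbols of these vector fields lie in $J(M_i)$, and hence in $J(N_I)$ for $i\in I$. The rational vector fields with symbols in $J(N_I)$ form a $K$-vector space closed under brackets. As $I$ is generating, this space contains $\partial_1,\ldots,\partial_n$. Therefore ${\rm gr}\,N_I$ has finite dimension over $K$.
\end{proof}

\begin{lemma}\label{l.multiply}
If $\dim\fg<\infty$ and $I$ is not generating, then $\bigcap_{i\notin I}\fk_i=0$, where an empty intersection means $\fg$.
\end{lemma}

\begin{proof}
Near a general point, the $W_i$, $i\in I$, have a common nonconstant first integral $h$. Let $v$ be in the intersection. For each $p\geq0$, the field $h^pv$ preserves $W_i$ for $i\in I$ and is tangent to $W_i$ for $i\notin I$. So it belongs to $\fg$. These fields are linearly independent unless $v=0$.
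\end{proof}

\begin{proposition}\label{p.nilpotent}
If $\dim\fg<\infty$, then the ideal $\fr$ is nilpotent.
\end{proposition}

\begin{proof}
It suffices to show that $\fr$ annihilates every simple subquotient $S={\mathfrak a}/{\mathfrak b}$ of the adjoint representation. Let $I:=\{i:\fk_iS=0\}$, and let $i_1,\ldots,i_p$ be the other indices. Since $\fk_iS$ is a submodule, $\fk_iS=S$ for $i\notin I$. So $[\fk_{i_1},[\cdots[\fk_{i_p},{\mathfrak a}]\cdots]]$ maps onto $S$ and is nonzero. It lies in $\bigcap_{i\notin I}\fk_i$, because the $\fk_i$ are ideals. By Lemma \ref{l.multiply}, $I$ is generating. Hence $\fr\subset\fk_I$ annihilates $S$.
\end{proof}

\begin{proposition}\label{p.infinite}
If $\dim\fg=\infty$, then $\fg$ contains a holomorphic vector field which is not algebraic, and $\sW$ has a transcendental equivalence with itself.
\end{proposition}

\begin{proof}
Order the derivatives $\partial^\alpha v_a$ first by $|\alpha|$, then lexicographically by $\alpha$, and then by $a$. A derivative is {\em principal} if it is the highest one in some $K$-linear relation holding in $M$, and {\em parametric} otherwise. The parametric derivatives form a $K$-basis of $M$, and derivatives of principal ones are principal. Riquier's existence theorem (Chapter VIII of \cite{Ri}) says that, at a general point, (\ref{e.system}) has a holomorphic solution with arbitrarily prescribed values of the parametric derivatives, provided that the prescribed part of the Taylor series converges.

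Since $\dim_KM=\infty$, there are $a,b$ such that $\partial_b^pv_a$ is parametric for every $p\geq0$. So there is a holomorphic solution $v$ whose component $v_a$ restricts to $e^{x_b}$ on a line parallel to the $x_b$-axis. This $v$ is not algebraic.

If $e^{tv}$ were algebraic for every small $t$, then $(t,x)\mapsto e^{tv}x$ would be algebraic along the foliation $t={\rm const}$. The same would hold for its derivative with respect to $t$, so $v$ would be algebraic by Lemma \ref{l.Baire}. Hence some $e^{tv}$ is a transcendental equivalence.
\end{proof}

\section{Proofs of Theorem \ref{t.general} and Theorem \ref{t.main}}\label{s.proof2}

Let $\varphi:U\to U'$ be an equivalence between $\sW$ and a web $\sW'$ on $X'$. Finite extensions of the function fields do not change $\td(\varphi)$, so we may assume that each $W'_i=\varphi_*W_i$ also has rational adapted coordinates $(y'_i,z'_i)$. We use $\varphi$ to regard $K':=\C(X')$ as a field of meromorphic functions on $U$. Let $D$ be the field generated over $K$ by $K'$ and all derivatives of its elements. Let $\Theta$ be the Lie algebra of derivations of $D$ vanishing on $K$. Then $\dim_D\Theta=\td(\varphi)$, if either side is finite.

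\begin{definition}\label{d.Taylor}
For $f\in D$, put
$$\hat f:=\sum_\alpha\frac{\partial^\alpha f}{\alpha!}\,\epsilon^\alpha\ \in\ D[[\epsilon]]=D[[\epsilon_1,\ldots,\epsilon_n]].$$
The map $f\mapsto\hat f$ is a ring homomorphism. We make $D[[\epsilon]]$ a $\sD$-module, with $f\in K$ acting by $\hat f$ and $\partial_a$ by $\partial/\partial\epsilon_a$. A {\em formal vector field over $D$} is an operator $\sum v_a\,\partial/\partial\epsilon_a$ with $v_a\in D[[\epsilon]]$. Let $\fg(D)$ be the Lie algebra of those preserving each subring
$$R_i:=D[[\hat y_i-y_i]]\subset D[[\epsilon]],$$
and let $\fk_i(D)\subset\fg(D)$ be the ideal of those annihilating $R_i$. Define $\fk_I(D)$ and $\fr(D)$ from these as in the introduction.
\end{definition}

Since $(\hat y_i-y_i,\hat z_i-z_i)$ are formal coordinates, $\fg(D)$ is the space of solutions of (\ref{e.system}) in $D[[\epsilon]]$. Evaluation at $\epsilon=0$ identifies $\Hom_{\sD}(P,D[[\epsilon]])$ with $\Hom_K(P,D)$ for any $\sD$-module $P$. So, as in Lemma \ref{l.dual},
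\begin{equation}\label{e.dual}
\fg(D)=\Hom_K(M,D),\qquad \fr(D)=\Hom_K(M/N,D).
\end{equation}
Each $\xi\in\Theta$ acts on power series and on formal vector fields through their coefficients. It preserves $\fg(D)$ and $\fk_i(D)$, whose defining linear equations have coefficients in $K[[\epsilon]]$.

Let $D_i\subset D$ be the field generated over $K$ by the components of all $\partial_{y_i}^\beta y'_i$, $|\beta|\geq0$. As $y'_i$ is a function of $y_i$ alone, these generators are first integrals of $W_i$. Hence {\em every element of $D$ algebraic over $D_i$ is algebraic along $W_i$}.

\begin{lemma}\label{l.theta}
There is an injective $D$-linear map $\theta:\Theta\to\fg(D)$ such that
\begin{itemize}
\item[(1)] $\theta([\xi,\eta])=\xi(\theta(\eta))-\eta(\theta(\xi))-[\theta(\xi),\theta(\eta)]$; and
\item[(2)] $\theta(\xi)\in\fk_i(D)$ if $\xi$ vanishes on $D_i$.
\end{itemize}
\end{lemma}

\begin{proof}
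Let $x'_1,\ldots,x'_n$ be a transcendence basis of $K'$. Since $\varphi$ is biholomorphic, the series $\hat x'_a-x'_a$ are formal coordinates. So there is a unique formal vector field $\theta(\xi)$ over $D$ with $\theta(\xi)\hat x'_a=\xi(\hat x'_a)$ for all $a$. It depends $D$-linearly on $\xi$. As $K'$ is algebraic over $\C(x')$, the derivation $\xi-\theta(\xi)$ annihilates $\hat f$ for every $f\in K'$. The coefficients of these series generate $D$ over $K$, so $\theta$ is injective. The commutator
$$[\xi-\theta(\xi),\eta-\theta(\eta)]=[\xi,\eta]-\xi(\theta(\eta))+\eta(\theta(\xi))+[\theta(\xi),\theta(\eta)]$$
annihilates each $\hat x'_a$, which gives (1).

Since $y'_i$ is a locally invertible function of $y_i$, Taylor's formula gives
$$\hat y'_i=\sum_\beta\frac{\partial_{y_i}^\beta y'_i}{\beta!}\,(\hat y_i-y_i)^\beta\quad\mbox{ and }\quad R_i=D[[\hat y'_i-y'_i]].$$
The series $\hat y_i-y_i$ have coefficients in $K$ and are annihilated by $\xi$. Therefore
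$$\theta(\xi)\hat y'_i=\xi(\hat y'_i)=\sum_\beta\frac{\xi(\partial_{y_i}^\beta y'_i)}{\beta!}\,(\hat y_i-y_i)^\beta.$$
This shows that $\theta(\xi)$ preserves $R_i$, and annihilates it when $\xi$ vanishes on $D_i$.
\end{proof}

\begin{lemma}\label{l.generate}
Assume that $\td(\varphi)<\infty$ and that $I$ is generating. Let $\Theta_i\subset\Theta$ consist of the derivations vanishing on $D_i$. Then the smallest $D$-subspace $E\subset\Theta$ which is closed under brackets and contains $\Theta_i$ for all $i\in I$ is $\Theta$ itself.
\end{lemma}

\begin{proof}
Let $D^{(p)}\subset D$ be generated over $K$ by the derivatives of order at most $p$ of elements of $K'$. It is a finitely generated field. For some $p$, the field $D^{(p+1)}$ is algebraic over $D^{(p)}$. Differentiating minimal polynomials shows that $D^{(p+1)}$ is stable under all $\partial_a$, hence equals $D$.

Thus $D$ is the function field of a variety $V$ of dimension $n+\td(\varphi)$. The subfields $D_i$ define algebraic foliations on an open subset of $V$, and $E$ is the space of rational vector fields tangent to the foliation that they generate for $i\in I$. Let $c:=\dim V-\dim_DE$ be its codimension. By Proposition \ref{p.separate}, applied on $V$, this foliation has $c$ independent algebraic first integrals. The coefficients of their monic minimal polynomials over $D$ are again annihilated by $E$. So the field $D^E:=\{f\in D:Ef=0\}$ has transcendence degree at least $c$ over $\C$.

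An element $f\in D^E$ is annihilated by $\Theta_i$, hence is algebraic over $D_i$, for each $i\in I$. As a function on $U$, it is therefore algebraic along $W_i$ for each $i\in I$. By Proposition \ref{p.separate}, now applied on $U$, it is algebraic over $K$. Thus $c\leq n$, which means $\dim_DE\geq\td(\varphi)=\dim_D\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.general}]
Part (2) follows from Propositions \ref{p.finite} and \ref{p.nilpotent}, and part (3) from Proposition \ref{p.infinite}.

For (1), we may assume that $\dim\fr<\infty$. Then $\dim\fg<\infty$, so $\td(\varphi)<\infty$ by Lemma \ref{l.dual}, (\ref{e.dual}) and the injectivity of $\theta$. Let $I$ be generating. The ideal $\fk_I(D)$ is stable under $\Theta$. By Lemma \ref{l.theta}, the $D$-subspace $\theta^{-1}(\fk_I(D))$ is closed under brackets and contains $\Theta_i$ for each $i\in I$. By Lemma \ref{l.generate}, it equals $\Theta$. As this holds for every generating $I$, we have $\theta(\Theta)\subset\fr(D)$, and
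$$\td(\varphi)=\dim_D\Theta\leq\dim_D\fr(D)=\dim_KM/N=\dim\fr.$$
This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
(1) Suppose that $\sW$ has a transcendental equivalence. Then $s\geq1$ in Theorem \ref{t.structure}. A factor of type (i) is arithmetic, with $m=1$. For a factor of type (ii), the groups $G$ and $G'$ are not both additive, since otherwise $e$ would be linear. By Lemma \ref{l.field}, this factor is arithmetic too.

Conversely, suppose that the web-structure on $U$ is biholomorphic to a product $U_1\times U_2$ with an arithmetic factor $U_2\subset\C^m$. By (B), each of $T(U_1)$ and $T(U_2)$ is generated by the $W_i$ that it contains. So both are algebraic foliations on $U$, by Proposition \ref{p.separate}. After shrinking, choose algebraic coordinates $(y,x)$ on $U$ such that $y$ defines the projection to $U_1$, and the projection to $U_2$ is a function $t(x)$. In the coordinates $y$, the web-structure of $U_1$ is algebraic, as it is obtained by restriction to a slice $x={\rm const}$. With $G$ from Lemma \ref{l.field}, the two maps
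$$(y,x)\mapsto(y,t(x))\in U_1\times\C^m,\qquad (y,x)\mapsto(y,\exp_{G^m}t(x))\in U_1\times G^m$$
send every $W_i$ to an algebraic foliation. They cannot both be algebraic, because $\exp_G$ is periodic and nonconstant, hence transcendental. By Lemma \ref{l.global}, $\sW$ is not rigid.

(2) Here no subset is generating, so $\fr=\fg$. By Lemma \ref{l.multiply} with $I=\{1,\ldots,d\}$, either $\fg=0$ or $\dim\fg=\infty$. In the first case, no nonzero holomorphic vector field preserves the web-structure, and $\sW$ is rigid by Theorem \ref{t.general} (1). In the second case, such a vector field exists and $\sW$ is not rigid, by Proposition \ref{p.infinite}.
\end{proof}

\end{document}
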